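# Sharp comparison of the tropical, determinantal and Gondran–Minoux ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Guterman proved that the tropical rank $t$, the determinantal rank $d$ and each Gondran–Minoux rank $g$ of a max-plus matrix satisfy $t\le d\le g$. Guterman and Shitov proved the converse bounds $g\le t^2$ and $d\le 3t-2$. We prove that $g\le 2t-1$, which is best possible for every $t$, and that $d\le 7t/4$, where the constant is best possible. This leads to the optimal constant in the comparison of any two of these ranks. The first bound is a special case of a sharp Tverberg theorem that depends on the tropical rank and not on the ambient dimension.

## 1. Introduction

Let $\mathbb R_{\max}=\mathbb R\cup\{-\infty\}$, and let $A=(a_{ij})$ be an $n\times m$ matrix over $\mathbb R_{\max}$. For a square matrix, a permutation $\sigma$ is *optimal* if $\sum_i a_{i\sigma(i)}$ is finite and maximal.

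- The *tropical rank* $t(A)$ is the largest order of a square submatrix with exactly one optimal permutation.
- The *determinantal rank* $d(A)$ is the largest order of a square submatrix whose optimal permutations exist and all have the same parity.

For $r\ge2$, call the rows of $A$ *$r$-dependent* if there are a colouring $c:[n]\to[r]$ and scalars $\lambda_i\in\mathbb R_{\max}$, not all $-\infty$, such that
$$\max_{c(i)=1}(\lambda_i+a_{ij})=\dots=\max_{c(i)=r}(\lambda_i+a_{ij})\quad\text{for every }j. \tag{1}$$
Here $\max\emptyset=-\infty$. If no row is identically $-\infty$, this says that the rows split into $r$ parts whose max-plus spans share a nonzero vector.

The case $r=2$ is Gondran–Minoux dependence. The *Gondran–Minoux row rank* $g_{\rm row}(A)$ is the largest number of rows that are not $2$-dependent, and $g_{\rm col}(A)=g_{\rm row}(A^{\mathsf T})$.

### Previous results

The comparison theorem of Akian, Gaubert and Guterman [1, Theorem 8.6] gives
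$$t\le d\le g_{\rm row},\,g_{\rm col}\le f, \tag{2}$$
where $f$ is the factor rank. All other ranks in that theorem are at least $f$. The factor rank is unbounded even when $g_{\rm row}=g_{\rm col}=3$ ([1, Example 8.7], [2, Proposition 2.2]). We study how far apart the four lower ranks can be.

The best previous bounds that I know of are the following.

- Guterman and Shitov [5] proved $g_{\rm row},g_{\rm col}\le t^2$ and $d\le 3t-2$. See also the survey [6].
- Millani, Steiner and Wiederrecht [11] proved that every perfect matching of a Pfaffian bipartite graph splits into two forcing sets. By the reduction in §5.1 below, this implies $d\le 2t$.
- In the other direction, [1] gives a matrix with $g_{\rm row}=6$ and $g_{\rm col}=d=5$. Shitov [14] gives one with $g_{\rm row}=5$ and $g_{\rm col}=4$.

### New results

**Theorem 1.** If $A$ has a finite entry, then
$$g_{\rm row}(A),\ g_{\rm col}(A)\ \le\ 2t(A)-1 .$$
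For all integers $1\le t\le g\le 2t-1$, some matrix has tropical rank $t$ and Gondran–Minoux row rank $g$.

**Theorem 2.** Every matrix satisfies
$$d(A)\le \tfrac74\,t(A).$$
The largest determinantal rank of a matrix of tropical rank $t$ equals $\lfloor 7t/4\rfloor$ if $t\not\equiv3\pmod 4$. It is at least $\lfloor 7t/4\rfloor-1$ otherwise.

By (2), Theorem 1 also gives $g_{\rm row}\le 2d-1$ and $g_{\rm row}\le 2g_{\rm col}-1$. The factor $2$ is optimal in both.

**Theorem 3.** For every $v\ge1$ there is a matrix with
$$g_{\rm row}=2v+1,\qquad t=v+1,\qquad d\le v+3,\qquad g_{\rm col}\le v+2+\log_2v .$$

These theorems and their transposes determine the supremum of the ratio of any two of the four ranks:

| numerator \ denominator | $t$ | $d$ | $g_{\rm row}$ | $g_{\rm col}$ |
|---|---|---|---|---|
| $t$ | 1 | 1 | 1 | 1 |
| $d$ | **7/4** | 1 | 1 | 1 |
| $g_{\rm row}$ | **2** | **2** | 1 | **2** |
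| $g_{\rm col}$ | **2** | **2** | **2** | 1 |

The inequality in Theorem 1 follows by applying the next theorem, with $r=2$, to any $2t(A)$ rows or columns.

**Theorem 4.** Let $r\ge2$. If $A$ has $n\ge1$ rows and $n\ge r\,t(A)$, then its rows are $r$-dependent. For every $t\ge1$ there is a matrix of tropical rank $t$ with $rt-1$ rows that are not $r$-dependent.

The max-plus Tverberg theorem of Gaubert and Meunier [4] requires a number of vectors that grows with the ambient dimension $m$. The bound in Theorem 4 is independent of $m$.

The proof of Theorem 4 is elementary. The proof of Theorem 2 uses the structure theorem for Pfaffian braces and the Lucchesi–Younger theorem.

## 2. A packing lemma for hypergraphs

A *hypergraph* $H$ on a finite set $V$ is a family of nonempty subsets of $V$, called edges. Its *trace* on $T\subseteq V$ is
$$H|_T=\{e\cap T: e\in H,\ e\cap T\ne\emptyset\}.$$
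An $r$-colouring of $V$ is *polychromatic* if every edge contains all $r$ colours.

A sequence of edges $e_1,\dots,e_k$ is *triangular* if $e_s\not\subseteq e_1\cup\dots\cup e_{s-1}$ for every $s$. Let $h_H(S)$ be the greatest length of a triangular sequence of edges contained in $S$, and put $h(H)=h_H(V)$. Concatenating sequences shows that
$$h_H(S)+h_{H|_{V\setminus S}}(T)\le h_H(S\cup T)\qquad(T\subseteq V\setminus S). \tag{3}$$

For cocircuit hypergraphs of matroids, the next lemma is Edmonds's base packing theorem [3]. No exchange axiom turns out to be needed. The induction is modelled on the Halmos–Vaughan proof of Hall's theorem [7].

**Lemma 5.** Let $H_1,\dots,H_r$ be hypergraphs on $V$ such that $\sum_i h_{H_i}(S)\le|S|$ for all $S\subseteq V$. Then there are pairwise disjoint sets $V_1,\dots,V_r\subseteq V$ such that $V_i$ meets every edge of $H_i$.

*Proof.* We use induction on $|V|$. The claim is clear if $|V|\le1$ or if there are no edges.

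Suppose equality holds for some nonempty $S\ne V$. The hypergraphs formed by the edges contained in $S$ satisfy the hypothesis on $S$. By (3), the traces on $V\setminus S$ satisfy it on $V\setminus S$. Apply induction to both systems and take the unions of corresponding sets.

Otherwise,
$$\sum_i h_{H_i}(S)\le|S|-1\qquad(\emptyset\ne S\ne V). \tag{4}$$
In particular, no edge is a singleton. After renumbering, choose a vertex $x$ in an edge of $H_1$. On $V'=V\setminus\{x\}$, let $H_1'$ consist of the edges of $H_1$ that avoid $x$, and let $H_i'=H_i|_{V'}$ for $i\ge2$.

For all $i$ and all $T\subseteq V'$ we have $h_{H_i'}(T)\le h_{H_i}(T\cup\{x\})$. So (4) gives the hypothesis for every $T\ne V'$. It also holds for $T=V'$: an edge containing $x$ can be appended to any triangular sequence of $H_1'$, so $h(H_1')\le h(H_1)-1$. Apply induction and add $x$ to $V_1$. ∎

**Lemma 6.** If $V\ne\emptyset$ and $|V|\ge r\,h(H)$, then $H|_T$ has a polychromatic $r$-colouring for some nonempty $T\subseteq V$.

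*Proof.* Choose a minimal nonempty $T$ with $|T|\ge r\,h(H|_T)$, and put $K=H|_T$. Suppose that $r\,h_K(S)>|S|$ for some $S\subseteq T$. Then $S\neq\emptyset$ and $S\ne T$, and (3) gives
$$r\,h(H|_{T\setminus S})\le r\,h(K)-r\,h_K(S)<|T\setminus S|.$$
This contradicts minimality. Hence Lemma 5 applies to $r$ copies of $K$. Give $V_i$ colour $i$ and colour the rest of $T$ arbitrarily. ∎

## 3. Proof of the upper bound in Theorem 4

Guterman and Shitov [5] introduced the idea of studying Gondran–Minoux independence through the positions of the column maxima after a row scaling. We use that idea here, with a direct argument that works for every $r$.

Delete all columns that are identically $-\infty$. If none remain, (1) is trivial. For $\lambda\in\mathbb R^n$ put
$$y_j(\lambda)=\max_i(\lambda_i+a_{ij}),\qquad E_j(\lambda)=\{i:\lambda_i+a_{ij}=y_j(\lambda)\}.$$
Let $H_\lambda$ be the hypergraph on $[n]$ with edges $E_j(\lambda)$. Then
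$$h(H_\lambda)\le t(A). \tag{5}$$
Indeed, let $E_{j_1},\dots,E_{j_k}$ be triangular, and pick $i_s\in E_{j_s}$ outside the earlier edges. The entries $\lambda_i+a_{ij}-y_j(\lambda)$ in these rows and columns are all at most $0$. They equal $0$ on the diagonal and are negative below it. So the corresponding submatrix of $A$ has a unique optimal permutation.

Fix $\lambda^0\in\mathbb R^n$ with $y_j(\lambda^0)\le0$ for all $j$. Let $\Lambda$ be the set of all $\lambda\ge\lambda^0$ in $\mathbb R^n$ for which some colouring $c:[n]\to[r]$ satisfies
$$E_j(\lambda)\text{ contains all $r$ colours whenever }y_j(\lambda)>0. \tag{6}$$
Equivalently, for every $j$, the $r$ numbers
$$\max\Big(0,\ \max_{c(i)=k}(\lambda_i+a_{ij})\Big),\qquad k\in[r], \tag{7}$$
are equal. Thus $\Lambda$ is a finite union of closed sets, and it contains $\lambda^0$.

**The set $\Lambda$ is unbounded.** Suppose not. Choose $\lambda\in\Lambda$ maximizing $\sum_i\lambda_i$, together with a colouring satisfying (6). By (5) and Lemma 6, there is a nonempty $T$ such that $H_\lambda|_T$ has a polychromatic $r$-colouring. Recolour $T$ with this colouring, and add a small $\varepsilon>0$ to $\lambda_i$ for each $i\in T$.

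If $E_j(\lambda)$ meets $T$, the new set of maximizers in column $j$ is $E_j(\lambda)\cap T$, which contains all colours. If $E_j(\lambda)$ misses $T$, then $y_j$, $E_j$ and the colours on $E_j$ are unchanged, provided $\varepsilon$ is small. So the new vector belongs to $\Lambda$, a contradiction.

**Passing to the limit.** Take $\lambda^s\in\Lambda$ with $\mu_s=\max_i\lambda_i^s\to\infty$. Along a subsequence, the colouring $c$ is fixed and each $\lambda^s_i-\mu_s$ converges to some $\lambda_i^*\in[-\infty,0]$. At least one $\lambda_i^*$ equals $0$. Subtract $\mu_s$ from the numbers (7) and let $s\to\infty$. This gives (1) for $c$ and $\lambda^*$. ∎

## 4. Extremal examples

The *incidence matrix* of a hypergraph has a row for each vertex and a column for each edge. An entry is $0$ if the vertex belongs to the edge and $-\infty$ otherwise. We use three observations.

**(a)** The tropical rank of the incidence matrix of $H$ is $h(H)$. Indeed, a square pattern supports exactly one permutation if and only if its rows and columns can be permuted into triangular form with full diagonal.

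**(b)** Its rows are $r$-dependent if and only if $H|_T$ has a polychromatic $r$-colouring for some nonempty $T$. Given (1), take for $T$ the set where $\lambda$ is largest. Conversely, take $\lambda=0$ on $T$ and $-\infty$ elsewhere.

**(c)** All four ranks are additive on block diagonal sums, with $-\infty$ outside the blocks.

### 4.1. Sharpness in Theorem 4

On $rt-1$ vertices, take as edges the complements of all $(t-1)$-sets. The first edge of a triangular sequence leaves $t-1$ vertices uncovered, and these can be covered one at a time. So $h=t$.

Take any $r$-colouring of a nonempty set $T$. Its smallest colour class, possibly empty, has at most $t-1$ elements and is not all of $T$. Extend this class to a $(t-1)$-set that does not contain $T$. The complement is an edge that meets $T$ and misses a colour. By (b), the rows are not $r$-dependent. ∎

### 4.2. Proof of Theorem 3

The construction builds on the row doubling in [1, Proposition 8.8]. Take vertices $o,x_1,\bar x_1,\dots,x_v,\bar x_v$. The edges are the $v$ *pairs* $\{x_i,\bar x_i\}$ and the $2^v$ *transversals*, each consisting of $o$ and one element of every pair. Let $A_v$ be the incidence matrix.

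**Tropical rank.** In a triangular sequence, every edge other than the first transversal completes the covering of a new pair. So $h\le v+1$. The $v$ pairs followed by a transversal attain this bound.

**Row rank.** Suppose the trace on a nonempty set $T$ has a polychromatic red–blue colouring. Each pair then either misses $T$ or has one vertex of each colour. If $o\in T$, we may assume that $o$ is red. A transversal that picks the red vertex from every pair in $T$ meets $T$, and does so only in red vertices. This is a contradiction, so $g_{\rm row}(A_v)=2v+1$.

**Determinantal rank.** Let $A'$ be a square submatrix of full determinantal rank. Its rows are independent by (2). Call $\{o\}$ and the pairs *blocks*, and call a block *full* if all its rows occur in $A'$. The order of $A'$ is at most $v$ plus the number of full blocks.

At most one full block fails to be a column of $A'$. Indeed, given two such blocks, colour one red and the other blue. Every column of $A'$ that meets them is a transversal and so sees both colours. This contradicts independence.

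At most two full blocks are columns of $A'$. Suppose there are three; they are necessarily pairs. An optimal permutation matches their six rows to the three pair columns and three transversals. The resulting $6\times6$ submatrix has full determinantal rank, since its optimal permutations extend to those of $A'$ in a fixed way. Eight colourings of its rows give each pair both colours, and each transversal is monochromatic in only two of them. So some colouring is polychromatic, again contradicting (2).

Hence $d(A_v)\le v+3$.

**Column rank.** Consider an independent set of columns consisting of $v-q$ pairs and $s$ transversals. Let $Y$ be the space of real vectors $(y_e)$, indexed by these transversals, such that
$$\sum_e y_e=0,\qquad \sum_{e\ni x_i}y_e=0\quad\text{for each of the $q$ omitted pairs}.$$
Its dimension $D$ is at least $s-q-1$. Let $S$ be the set of coordinates that do not vanish identically on $Y$. Some $D$ coordinates parametrize $Y$, so vectors of $Y$ with support $S$ realize at least $2^D$ sign patterns.

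Suppose $2^D>2v$. Then one of these sign patterns differs, for every $i$, from the two patterns that split $S$ according to whether $e$ contains $x_i$ or $\bar x_i$. Use this pattern to colour $S$. Row $o$ sees both colours. Each row of an omitted pair sees both colours or neither.

Now consider a selected pair. If one of its rows sees exactly one colour, the other row sees both, by the choice of the pattern. In that case give the pair column the missing colour; otherwise leave it uncoloured. Every row now sees both colours or neither, which contradicts independence.

Thus $D\le1+\log_2v$, and $v-q+s\le v+2+\log_2v$. ∎

### 4.3. Sharpness in Theorems 1 and 2

Put $A_0=(0)$. Given $t\le g\le2t-1$, take the block diagonal sum of $A_{g-t}$ and $2t-1-g$ copies of $A_0$. It has tropical rank $t$ and row rank $g$. This completes the proof of Theorem 1.

For Theorem 2, take the Fano plane, with edges $\{i,i+1,i-2\}$ for $i\in\mathbb Z_7$. Any two edges cover five vertices, so $h\le4$. Let $F_7$ be the digraph on $\mathbb Z_7$ with arcs $i\to i+1$ and $i\to i-2$.

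- Deleting $\{0,1,4\}$ leaves an acyclic digraph, with topological order $2,5,3,6$.
- Deleting $\{0,2,4\}$ leaves an acyclic digraph, with topological order $5,3,1,6$.

Either set gives a $4\times4$ submatrix with a unique optimal permutation, so $t=4$. Translating these sets also gives a fact needed later:
$$\text{any two vertices of $F_7$ lie in a 3-set that meets all directed cycles.} \tag{8}$$

A closed walk of length $k$ with $b$ steps equal to $-2$ satisfies $k\equiv3b\pmod7$. This excludes $k=2$ and $k=4$. For $k=6$ it forces $b=2$, so the walk contains consecutive steps $+1,+1,-2$ and is not a cycle. Hence $F_7$ has no even directed cycle, and $d=7$.

The triangle, viewed as a hypergraph, has $(t,d)=(2,3)$, and $A_0$ has $(t,d)=(1,1)$. Block diagonal sums of these three matrices give
$$(t,d)=(4q,7q),\ (4q+1,7q+1),\ (4q+2,7q+3),\ (4q+3,7q+4).$$
These are the lower bounds claimed in Theorem 2.

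## 5. The upper bound in Theorem 2

### 5.1. Reduction to graphs

We call the two vertex classes of a bipartite graph *points* and *lines*, and write $N(S)$ for the set of neighbours of $S$. A subgraph is *central* if deleting its vertices leaves a graph with a perfect matching. A bipartite graph is *Pfaffian* if it has an orientation in which every central cycle has an odd number of edges in each direction.

Call a matching *acyclic* if it has no alternating cycle. Equivalently, it is the only perfect matching of the subgraph induced by its vertices. Such matchings are also called uniquely restricted. In a multigraph, two parallel edges count as a cycle.

**Theorem 7.** Let $G$ be a simple Pfaffian bipartite graph with a perfect matching of size $n$ and no central 4-cycle. Then $G$ has an acyclic matching of size at least $4n/7$.

*Deduction of Theorem 2.* Let $n=d(A)\ge1$, and take an $n\times n$ submatrix of full determinantal rank. Duality for the assignment problem gives real numbers $\alpha_i,\beta_j$ with $a_{ij}\le\alpha_i+\beta_j$ on this submatrix, such that its optimal permutations are exactly the perfect matchings of the graph $G$ of entries where equality holds.

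All these permutations have the same parity, so every central cycle of $G$ has length $2$ modulo $4$. Thus $G$ has no central 4-cycle, and directing all edges from rows to columns shows that $G$ is Pfaffian. An acyclic matching of $G$ selects a submatrix with a unique optimal permutation. Hence $t(A)\ge4n/7$. ∎

### 5.2. Results used from matching theory

A connected graph is *matching covered* if every edge lies in a perfect matching. A cut is *tight* if every perfect matching contains exactly one of its edges. It is *nontrivial* if both of its shores have at least three vertices. A *brace* is a connected simple bipartite graph in which every matching of at most two edges extends to a perfect matching.

Facts (M1)–(M3) are standard; see [8].

**(M1)** A bipartite graph with $n\ge2$ vertices in each class is matching covered if and only if $|N(S)|>|S|$ for every nonempty proper subset $S$ of a class. In such a graph, a set of at least three vertices is a shore of a tight cut if and only if it has the form $S\cup N(S)$, where $S$ lies in one class and $|N(S)|=|S|+1$.

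**(M2)** In a matching covered bipartite graph, contracting a shore of a tight cut gives a matching covered bipartite multigraph. Its perfect matchings extend to perfect matchings of the original graph, and its tight cuts are tight in the original graph. If a matching covered bipartite multigraph has no nontrivial tight cut, its underlying simple graph is a brace.

**(M3)** A brace with at least six vertices has minimum degree at least three.

**(M4)** Planar graphs are Pfaffian (Kasteleyn; see [8]). Tight cut contractions of a Pfaffian graph are Pfaffian [15].

Let $H_1,H_2,H_3$ be bipartite graphs whose pairwise intersections all equal a 4-cycle $C_0$. Suppose that $C_0$ is central in their union and that each $H_i$ has a vertex outside $C_0$. A *trisum* is obtained from the union by deleting some, possibly none, of the edges of $C_0$.

**(M5)** (Robertson, Seymour and Thomas [13]; McCuaig [10].) Every Pfaffian brace is the Heawood graph, which is the incidence graph of the Fano plane, or is obtained from planar braces by repeated trisums.

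**(M6)** (Lucchesi and Younger [9], in planar dual form.) In a planar digraph, the least number of arcs meeting all directed cycles equals the greatest number of arc-disjoint directed cycles.

We need the following property of trisums.

**Lemma 8.** No planar brace contains $K_{2,3}$ as a subgraph. Moreover, let $H$ be obtained from planar braces by at least one trisum, and let $Q$ be a singleton or the vertex set of a 4-cycle of $H$. Then there are a set $C$ of two points and two lines, and disjoint nonempty sets $Z_1,Z_2\subseteq V(H)\setminus(C\cup Q)$, such that for $i=1,2$:

1. all neighbours of $Z_i$ lie in $Z_i\cup C$;
2. adding the missing edges of the 4-cycle on $C$ to $H[Z_i\cup C]$ gives a planar brace.

*Proof.* Every 4-cycle of a brace is central. In an oriented $K_{2,3}$, two of the three paths between the vertices of degree three have the same parity of forward edges. These two paths form a 4-cycle with an even number of edges in each direction. By (M4), a planar brace therefore contains no $K_{2,3}$.

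Now consider a trisum along $C_0$ of $K_{2,3}$-free graphs $H_1,H_2,H_3$. Suppose a 4-cycle contains $x\in V(H_i)\setminus V(C_0)$ and $y\in V(H_j)\setminus V(C_0)$ with $i\ne j$. Its other two vertices lie in $C_0$, so $C_0$ and $x$ form a $K_{2,3}$ in $H_i$. This is impossible, so every 4-cycle lies in a single $H_i$.

Any two vertices of $K_{2,3}$ lie on a common 4-cycle, so the trisum is also $K_{2,3}$-free. By induction, these conclusions hold at every stage of the construction of $H$.

We prove the second assertion by induction on the number of trisums. Write $H$ as a trisum of $H_1,H_2,H_3$ along $C_0$. By the above, we may assume $Q\subseteq V(H_3)$. If $H_1$ and $H_2$ are planar braces, take $C=V(C_0)$ and $Z_i=V(H_i)\setminus C$.

Otherwise, say $H_1$ is itself a trisum. Apply the induction hypothesis to $H_1$ with $V(C_0)$ in place of $Q$. The resulting sets $Z_1,Z_2$ avoid $C_0$. So they avoid $Q$, and they have the same incident edges in $H$ as in $H_1$. ∎

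### 5.3. Proof of Theorem 7

Let $G$ be a counterexample with $n$ minimal. Every central induced subgraph that has a perfect matching satisfies the hypotheses of the theorem.

**Step 1. A forbidden configuration.** There do not exist a nonempty set $U$ of points and a set $L$ of lines such that
$$N(L)\subseteq U\quad\text{and}\quad G[L\cup U]\text{ has an acyclic matching of size at least }\tfrac47|U|. \tag{9}$$

Suppose they exist. Delete $U$ and its partners in a perfect matching of $G$; these partners include $L$. By minimality, the remaining graph has an acyclic matching of size at least $\frac47(n-|U|)$. Take the union of the two matchings. An alternating cycle through a line of $L$ stays in $L\cup U$, because $N(L)\subseteq U$. So the union is acyclic, a contradiction.

If $|N(L)|=|L|$ for a nonempty proper set $L$ of lines, then minimality applied to $G[L\cup N(L)]$ gives (9). The same argument applies to points. By (M1), $G$ is matching covered. Also $n\ge3$, since a single edge is not a counterexample and the 4-cycle is excluded.

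**Step 2. A minimal shore.** Among subsets of either class, choose $L$ of least size $\ell$ subject to
$$\ell\ge2,\qquad |N(L)|=\ell+1.$$
Any $n-1$ vertices of one class qualify, so $L$ exists. Name the classes so that $L$ consists of lines, and put $X=L\cup N(L)$.

We claim that $\ell\ne3$. Suppose $\ell=3$. Then any two vertices of the same class have at least four neighbours together. So every point of $N(L)$ has at least two neighbours in $L$, and at least three points of $N(L)$ have a neighbour outside $L$.

Let $p$ be one of the latter points. Some perfect matching matches $p$ outside $L$, and hence matches $L$ to $N(L)\setminus\{p\}$. The subgraph induced on these six vertices is central. It has no central 4-cycle, so any two of its three matching edges are joined by at most one edge. Each of its points has degree at least two, so it is a hexagon. The three points of $N(L)\setminus\{p\}$ therefore have distinct two-element neighbourhoods in $L$.

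There are at least three choices of $p$. So all four points of $N(L)$ have distinct two-element neighbourhoods in the three-element set $L$, which is impossible.

**Step 3. Contraction to a brace.** A *cherry* is a set consisting of a vertex of degree two in $G$, its *centre*, and the two neighbours of that vertex, its *ends*. Choose a maximal family of disjoint cherries contained in $X$.

Contract $V(G)\setminus X$ to a line $z$. Contract each chosen cherry to a vertex in the class of its ends, and call that vertex *heavy*. These are tight cut contractions. Let $B$ be the resulting multigraph.

For $W\subseteq V(B)\setminus\{z\}$, let $\widehat W\subseteq X$ be its preimage, and call $|\widehat W|$ its *weight*. Let $p(W)$ and $k(W)$ be the numbers of points and of heavy vertices in $W$. Then $\widehat W$ has $p(W)+k(W)$ points.

The multigraph $B$ has no nontrivial tight cut. Suppose it has one, and let $W$ be the shore avoiding $z$. By (M1) and (M2),
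$$\widehat W=S\cup N(S)\subsetneq X,\qquad |N(S)|=|S|+1,$$
for some $S$ in one class. The choice of $\ell$ forces $|S|=1$. Since $|W|\ge3$, the set $\widehat W$ is a cherry disjoint from all chosen cherries. This contradicts maximality.

By (M2) and (M4), the underlying simple graph $B_0$ of $B$ is a Pfaffian brace. Moreover,
$$\text{every cycle of $B-z$ has weight at least }6. \tag{10}$$
Since $G$ is simple, only two kinds of cycle could violate (10).

- A 4-cycle with no heavy vertex is central in the brace $B_0$. By (M2) it is central in $G$, which is excluded.
- A 2-cycle with exactly one heavy vertex comes from a vertex $x$ adjacent to both ends $u,u'$ of a cherry with centre $y\ne x$. A perfect matching of $G$ containing $xu$ also contains $yu'$. So $xuyu'$ is a central 4-cycle, which is excluded.

**Step 4. Two tools in $B$.** Call a nonempty set $W\subseteq V(B)\setminus\{z\}$ *closed* if it contains all neighbours of its lines.

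*Claim A. Let $W$ be closed, let $M$ be an acyclic matching of $B[W]$, and put $\delta=p(W)-|M|$. Then*
$$7\delta>3\big(p(W)+k(W)\big).$$

View $M$ as a matching of $G$. For each heavy vertex of $W$, add an edge from the centre of its cherry to an end not covered by $M$. This gives a matching $\widehat M$ of $G[\widehat W]$ of size $|M|+k(W)$.

If a heavy vertex is not covered by $M$, one end of its cherry is not covered by $\widehat M$. No alternating cycle then meets that cherry. Otherwise, let $u$ be the end covered by $M$, let $y$ be the centre, and let $u'$ be the other end. An alternating cycle that meets this cherry meets it in $u$ alone or in the path $uyu'$.

So an $\widehat M$-alternating cycle would contract to an $M$-alternating cycle of $B$. Hence $\widehat M$ is acyclic. The set $\widehat W$ contains all neighbours of its lines, and $\widehat M$ covers all but $\delta$ of its $p(W)+k(W)$ points. The claim follows from Step 1.

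*Claim B. Let $K\subseteq V(B)\setminus\{z\}$, suppose $B[K]$ is planar, and let $M$ be a perfect matching of $B[K]$. Then $M$ can be made acyclic by removing at most $\lfloor|\widehat K|/6\rfloor$ of its edges.*

We use (M6) as Pachter and Kim do in [12]. Direct the edges of $M$ from points to lines, and the other edges of $B[K]$ from lines to points. The directed cycles are exactly the alternating cycles.

A directed cycle through a vertex uses the $M$-edge at that vertex. So arc-disjoint directed cycles are vertex-disjoint, and by (10) there are at most $\lfloor|\widehat K|/6\rfloor$ of them. By (M6), at most that many arcs suffice to meet all directed cycles. Any such arc outside $M$ can be replaced by the $M$-edge at one of its ends. This proves Claim B.

We shall also use the inequality
$$7\big(1+\lfloor w/3\rfloor\big)\le3(w+1)\qquad\text{for integers }w\ge2,\ w\ne3. \tag{11}$$
It is checked directly for $w=2,4,5$. For $w\ge6$ it follows from $\lfloor w/3\rfloor\le w/3$.

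**Step 5. The three cases of (M5).** In each case we contradict Claim A.

*Case 1: $B_0$ is planar.* Take $W=V(B)\setminus\{z\}$, so that $p(W)+k(W)=\ell+1$. Remove the edge at $z$ from a perfect matching of $B$. The remaining matching covers all but one point of $W$, and its vertices have weight at most $2\ell$. Claim B gives an acyclic matching with $\delta\le1+\lfloor\ell/3\rfloor$. Since $\ell\ne3$, inequality (11) contradicts Claim A.

*Case 2: $B_0$ is the Heawood graph.* Label its lines $l_i$ and its points $p_i$ by $\mathbb Z_7$, so that $l_i$ is adjacent to $p_i,p_{i+1},p_{i-2}$ and $z=l_0$. Take $W=V(B)\setminus\{z\}$, and let $M$ consist of one edge $l_ip_i$ for each $i\ne0$.

Suppose that exactly $j\le6$ of these edges have a parallel edge. By (10), both ends of each such edge are heavy. So $p(W)+k(W)\ge7+2j$.

Alternating cycles of length greater than two correspond to directed cycles of $F_7-0$. By (8), they can all be destroyed by removing two edges of $M$, one of which may be prescribed. So $M$ can be made acyclic by removing at most $\max(2,j+1)$ edges. Then $\delta\le\max(3,j+2)$, and $7\delta\le3(7+2j)$ because $j\le6$. This contradicts Claim A.

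*Case 3: $B_0$ is obtained by at least one trisum.* Apply Lemma 8 with $Q=\{z\}$, and let $a,b$ be the points of $C$. Each $B[Z_i]$ is planar. It has a perfect matching, because the 4-cycle on $C$ is central in the corresponding planar brace.

The neighbourhoods of $a$ and $b$ in $Z_i$ are nonempty by (M3). They are disjoint because that brace contains no $K_{2,3}$. So $Z_i$ has at least two lines. Put
$$w_i=\tfrac12|\widehat Z_i|=p(Z_i)+k(Z_i)\ge2 .$$

Suppose first that $w_1\ne3$ and $w_2\ne3$. The set $W=Z_1\cup Z_2\cup\{a,b\}$ is closed, and $p(W)+k(W)\ge w_1+w_2+2$. There are no edges between $Z_1$ and $Z_2$. Applying Claim B to each of them gives an acyclic matching with
$$\delta\le2+\lfloor w_1/3\rfloor+\lfloor w_2/3\rfloor .$$
Adding the inequalities (11) for $w_1$ and $w_2$ contradicts Claim A.

Finally, suppose that $w_1=3$, say. Then $Z_1$ has either three lines and no heavy vertex, or two lines and one heavy vertex. In both cases, one of $a,b$ has exactly one neighbour $e$ in $Z_1$, with $e$ not heavy. Call this point $b$.

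In a perfect matching of $B[Z_1]$, replace the edge at $e$ by $eb$. An alternating cycle through $b$ would be a 2-cycle on $\{e,b\}$, of weight at most $4$. An alternating cycle avoiding $b$ would lie in $Z_1\setminus\{e\}$, which has weight $5$. By (10), the new matching is acyclic.

For the closed set $W=Z_1\cup\{a,b\}$ we now have $\delta=2$ and $p(W)+k(W)\ge5$. Since $14\le15$, this contradicts Claim A.

This proves Theorem 7 and completes the proof of Theorem 2. ∎

## 6. Remaining questions

All the multiplicative constants are determined, but three lower-order terms are left open.

1. For $t\equiv3\pmod4$, the largest $d$ is determined only to within $1$.
2. For given $d\ge4$, the largest $g_{\rm row}$ lies between $2d-5$ and $2d-1$.
3. For given $g_{\rm col}=g$, the largest $g_{\rm row}$ lies between $2g-O(\log g)$ and $2g-1$.
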